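\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\calA{{\mathcal A}}
\def\calE{{\mathcal E}}
\def\calN{{\mathcal N}}
\def\calP{{\mathcal P}}
\def\calR{{\mathcal R}}
\def\calT{{\mathcal T}}
\def\calV{{\mathcal V}}
\def\calX{{\mathcal X}}
\def\calZ{{\mathcal Z}}
\newenvironment{proofof}[1]{\begin{proof}[\normalfont\bfseries Proof of #1]}{\end{proof}}

\begin{document}

\title{On the law of the interface between two PNG droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two crystals grow side by side in the polynuclear growth model with sources of intensities $\lambda$ and $\rho$. Coletti and Pimentel \cite{cp} proved that, for $\lambda\rho<1$, the interface between them has a random asymptotic speed, and they left its law open. We find this law, in closed form for Poisson sources and through a variational formula for arbitrary sources with asymptotic densities. Without sources it is uniform on $[-1,1]$. For Poisson sources we also describe all $\beta$-paths at once: their asymptotic slopes form a Poisson process of intensity $dm/(2m)$ on $(\lambda^2,\rho^{-2})$, conditioned to be nonempty.
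\end{abstract}

\maketitle

\section{Introduction}

The curve along which two growing clusters meet is called a \emph{competition interface}. In a rarefaction fan this curve selects a random direction, and one would like to know its law. For last-passage percolation with exponential weights the law was found by Ferrari and Pimentel \cite{fp} and by Ferrari, Martin and Pimentel \cite{fmp}, who reduced the problem to the second-class particle of Ferrari and Kipnis \cite{fk}. Cator and Pimentel \cite{cap2} treated arbitrary initial profiles by means of Busemann functions, and Rahman and Vir\'ag \cite{rv} obtained the analogous result in the directed landscape.

For the \emph{polynuclear growth} (PNG) model the question was raised by Coletti and Pimentel \cite{cp}. They placed the interface in a family of paths, the \emph{$\beta$-paths}, and proved that each of these has an asymptotic direction. The two extreme $\beta$-paths are second-class particles of the Hammersley process, and the law of each of their directions is known \cite{cd,cp,cap2}. The law for the interface itself was left open in \cite[Section 3.1]{cp}, and we know of no later solution. The difficulty is that heights are integers. The earlier methods locate an interface by comparing two passage times, and here this comparison ends in a tie with positive probability. Ties produce a leftmost and a rightmost interface (compare \cite{grs}), and the PNG interface runs somewhere between them.

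We show that the growth rule breaks a tie with odds that depend on the direction but not on the sources. This gives the law of the interface. By a second argument we find the law of the whole set of directions taken by $\beta$-paths. The models and the results are described next.

\subsection{The two-type PNG model}
The surface at time $s\geq0$ is an integer-valued step function of $z\in\mathbb R$, initially zero. A nucleation creates an up-step, which moves left at unit speed, and a down-step, which moves right at unit speed. Steps disappear when they collide. Nucleations occur at the points of a Poisson process $\calP$ of intensity one in $\{|z|<s\}$, and at the points of two locally finite sets $\calX\subset\{z=s>0\}$ and $\calT\subset\{-z=s>0\}$, with $(\calX,\calT)$ independent of $\calP$. Let $\calX(r)$ and $\calT(r)$ count their points within distance $r$ of the origin. We always assume that, almost surely,
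\begin{equation}\label{dens}
\lim_{r\to\infty}\frac{\calX(r)}r=\lambda,\qquad \lim_{r\to\infty}\frac{\calT(r)}r=\rho,
\end{equation}
for constants $\lambda,\rho\in[0,\infty)$. We speak of \emph{Poisson sources} if $\calX$ and $\calT$ are independent homogeneous Poisson processes, which is the setting of \cite{cp}. Throughout, $1/0=\infty$.

The substrate has type $1$ on $z<0$ and type $2$ on $z>0$, and a new island takes the type of the material on which it is born. In the $n$-th layer the two types collide at a position $\varphi_n$ and a time $\sigma_n$. Put $\varphi_0=\sigma_0=0$ and $\varphi(s)=\varphi_n$ for $\sigma_n\leq s<\sigma_{n+1}$. For Poisson sources with $\lambda\rho\leq1$, Theorem 1 of \cite{cp} states that
\[
W=\lim_{s\to\infty}\frac{\varphi(s)}s
\]
exists almost surely and lies in $[w_-,w_+]$, where $w_-=\frac{\rho^2-1}{\rho^2+1}$ and $w_+=\frac{1-\lambda^2}{1+\lambda^2}$. Our first result identifies $W$.

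\begin{theorem}\label{Tlaw}
For Poisson sources with $\lambda\rho<1$, and $w\in[w_-,w_+]$,
\[
\bP(W\leq w)=\frac12+\frac{(1+\lambda\rho)\,w+(\lambda-\rho)\sqrt{1-w^2}}{2(1-\lambda\rho)}\,.
\]
In particular, if $\lambda=\rho$ then $W$ is uniform on $[w_-,w_+]$.
\end{theorem}

This is a case of a formula valid for all sources. Let $N_1,N_2$ be Poisson counting processes of rate one, independent of each other and of the sources. For $u\in(\lambda,1/\rho)$ put
\begin{equation}\label{M}
M_1=\sup_{t\geq0}\{\calT(t)-N_1(t/u)\},\qquad M_2=\sup_{x\geq0}\{\calX(x)-N_2(ux)\}\,.
\end{equation}

\begin{theorem}\label{Tgen}
Assume only \eqref{dens}. Then $W$ exists almost surely. If $\lambda\rho\geq1$ then $W=(\rho-\lambda)/(\rho+\lambda)$. If $\lambda\rho<1$ then $W\in[w_-,w_+]$ and, for $w\in(w_-,w_+)$ and $u=\sqrt{(1-w)/(1+w)}$,
\begin{equation}\label{main}
\bP(W\leq w)=\bP(M_2>M_1)+\frac{1+w}2\,\bP(M_2=M_1)\,.
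\end{equation}
\end{theorem}

Formula \eqref{main} determines the law of $W$, including any atoms at $w_\pm$. Suprema such as \eqref{M} were used by Cator and Pimentel \cite{cap2} for second-class particles, where the tie has weight $0$ or $1$. The new point is the weight $(1+w)/2$. The value of $W$ for $\lambda\rho>1$ was announced in \cite{cp}, and we include it for completeness.

\begin{remark}\label{Rtwo}
Suppose that two droplets are born simultaneously at $z=\pm d$ and that nucleations occur only on top of them. Take the point where they first touch as the origin. The steps entering its forward cone act as sources, with $\lambda=\rho=0$. In this case $M_1$ and $M_2$ are independent Poisson variables with means $\sqrt2\,du$ and $\sqrt2\,d/u$; see Section \ref{Slaw}.
\end{remark}

\subsection{Last-passage percolation and the directions of $\beta$-paths}
In the coordinates $x=(s+z)/\sqrt2$, $t=(s-z)/\sqrt2$ the cone becomes the positive quadrant. The points of $\calX$ (\emph{sources}) lie on the $x$-axis and those of $\calT$ (\emph{sinks}) on the $t$-axis. We write $Q=(x(Q),t(Q))$ and call $t(Q)/x(Q)$ the \emph{slope} of $Q$. We write $P\leq Q$, and say that $Q$ dominates $P$, for the coordinatewise order, and $P\ll Q$ if both inequalities are strict.

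Let $\Pi=\calP\cup\calX\cup\calT$. The PNG height at $Q$ is the largest size $H(Q)$ of a chain of points of $\Pi$ dominated by $Q$ (see \cite[Section 1.2]{cp}). The points of \emph{level} $n$ form the antichain $\Pi_n=\{P\in\Pi:H(P)=n\}$, which we order by increasing $x$. If $A,A'$ are consecutive in $\Pi_n$, then $A\vee A'=(x(A'),t(A))$ is a \emph{$\beta$-point} of level $n$; it marks a collision of two steps in the $n$-th layer. Let $\calR$ be the set of all $\beta$-points. A \emph{$\beta$-path} is a sequence $0=R_0\leq R_1\leq\cdots$ in which $R_n=A_n\vee A_n'$ is a $\beta$-point of level $n$ for each $n\geq1$. With $\zeta(x,t)=x-t$, the interface $(\varphi_n,\sigma_n)$ is the $\beta$-path defined by
\begin{equation}\label{rule}
\zeta(A_{n+1})<\zeta(R_n)<\zeta(A'_{n+1}),\qquad n\geq0\,.
\end{equation}
We need the following uniform version of \cite[Theorem 2]{cp}, for general sources.

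\begin{theorem}\label{Tconv}
Assume \eqref{dens}. Almost surely, $R_n/|R_n|$ converges uniformly over all $\beta$-paths, and every limit has a slope $m\in(0,\infty)$. If $\lambda\rho\geq1$ then $m=\lambda/\rho$, and otherwise $m\in[\lambda^2,\rho^{-2}]$.
\end{theorem}

Let $\calV$ be the set of all these limiting slopes. Our second main result gives its law.

\begin{theorem}\label{Tpois}
For Poisson sources with $\lambda\rho<1$, the set $\calV$ is a Poisson process of intensity $dm/(2m)$ on $(\lambda^2,\rho^{-2})$, conditioned to be nonempty. Moreover, $\calV$ is independent of the set $\calR$ of $\beta$-points.
\end{theorem}

Thus for $0<\lambda\rho<1$ the $\beta$-paths use only finitely many directions. Their number is a Poisson variable of mean $\log(1/\lambda\rho)$, conditioned to be positive. In the last assertion, $\calR$ is a subset of the plane and does not record the levels of its points.

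\subsection{Second-class particles}
The level lines of $H$ are the trajectories of the Hammersley process with sources and sinks. By \cite[Lemma 1]{cp}, the normal and dual second-class particles of this process follow the leftmost and rightmost $\beta$-paths. Their asymptotic speeds are therefore $Z=1/\max\calV$ and $Z^*=1/\min\calV$, and Theorem \ref{Tpois} immediately gives their joint law.

\begin{corollary}
For Poisson sources with $0<\lambda\rho<1$, and $\rho^2\leq a\leq b\leq\lambda^{-2}$,
\[
\bP(a\leq Z\leq Z^*\leq b)=\frac{\lambda\rho}{1-\lambda\rho}\Big(\sqrt{b/a}-1\Big),\qquad
\bP(Z=Z^*)=\frac{\lambda\rho\,\log(1/\lambda\rho)}{1-\lambda\rho}\,.
\]
\end{corollary}

The choice $b=\lambda^{-2}$ recovers the law of $Z$ found in \cite{cd,cp}. The slope of the interface is one of the points of $\calV$; we do not determine its conditional law given $\calV$.

\subsection*{Overview}
In Section \ref{Sstat} we build barriers for $\beta$-paths from a stationary process run backwards in time, and we prove Theorem \ref{Tconv}. In Section \ref{Sint} we locate the point at which a tie is broken and prove Theorems \ref{Tlaw} and \ref{Tgen}. In Section \ref{Sset} we prove Theorem \ref{Tpois} by moving one step of the height profile over a macroscopic distance. The proofs use two known results, the law of large numbers for longest chains and the Burke theorem of Cator and Groeneboom. Both are stated in Section \ref{Sstat}.

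\section{Stationary growth and convergence of $\beta$-paths}\label{Sstat}

In this section and the next we condition on $\calX$ and $\calT$, unless stated otherwise. We write $[P,Q)=\{Q':P\leq Q'\ll Q\}$.

\subsection{Left and right points}
Almost surely, no two points of $\Pi$ share a nonzero coordinate, and $H(x,t)\to\infty$ when one coordinate tends to infinity and the other is fixed and positive. We have $H(Q)\geq n$ if and only if $Q$ dominates a point of $\Pi_n$. It follows that a $\beta$-point $R$ of level $n$ satisfies $H(R)=n$, and that $H(Q)<n$ for $Q\ll R$. Distinct $\beta$-points share no coordinate, and those of the same level are incomparable.

Let $Q$ lie in the open quadrant, with $H(Q)=n$. Then $\Pi_{n+1}$ has a point with $x\leq x(Q)$, hence with $t>t(Q)$, and a point with $t\leq t(Q)$, hence with $x>x(Q)$. Only finitely many points of $\Pi_{n+1}$ lie between them. Apply this to $Q=R_n$, or to $Q=(\epsilon,\epsilon)$ if $n=0$. Almost surely no point of $\Pi_{n+1}$ has $\zeta=\zeta(R_n)$, so \eqref{rule} defines a unique $\beta$-point $R_{n+1}$, and $R_{n+1}\gg R_n$. Thus the interface is well defined, and every finite $\beta$-path extends to an infinite one.

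Given a $\beta$-path, call a point of $\Pi_n$ \emph{left} if it is $A_n$ or precedes it, and \emph{right} otherwise. Sinks are left and sources are right. Left points of level $n$ have larger slope than $R_n$, and right points have smaller slope. The next lemma is a form of the enclosure argument of \cite[Lemma 2]{cp}. Like the later statements about left points or type $1$, it has a mirror image obtained by exchanging the axes.

\begin{lemma}\label{Lleft}
Let $H(Q)=n\geq1$. If $t(Q)\geq t(R_n)$ or $x(Q)<x(R_n)$, then $Q$ dominates a left point of level $n$. Also, every left point of level $n+1$ dominates a left point of level $n$.
\end{lemma}

\begin{proofof}{Lemma \ref{Lleft}}
The point $Q$ dominates some $P\in\Pi_n$. If $P$ is right then $x(Q)\geq x(R_n)$. The hypothesis then gives $t(Q)\geq t(R_n)$, so $Q\geq R_n\geq A_n$. We only used $H(Q)\geq n$, and a left point $Q$ of level $n+1$ has $t(Q)\geq t(R_{n+1})\geq t(R_n)$.
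\end{proofof}

\subsection{The macroscopic profile}
For $P\leq Q$, let $L(P,Q)$ be the largest size of a chain in $\{P'\in\calP:P\ll P'\leq Q\}$, and let $a(P,Q)$ be the area of this rectangle. For each $\epsilon>0$, the probability that $|L-2\sqrt a|>\epsilon\sqrt a$ decays at least exponentially in $\sqrt a$ (see \cite{s}). By the Borel--Cantelli lemma for dilates of rational rectangles, and by monotonicity, almost surely
\[
\sup_{0\leq P\leq Q\leq(k,k)}\big|L(P,Q)-2\sqrt{a(P,Q)}\big|=o(k)\,.
\]
Let $H^{\calX}$ and $H^{\calT}$ be the heights computed without sinks and without sources, respectively, so that $H=\max(H^{\calX},H^{\calT})$. Put
\[
g_\lambda(x,t)=\max_{0\leq y\leq x}\big\{\lambda y+2\sqrt{(x-y)t}\big\}=
\begin{cases}2\sqrt{xt},&t\geq\lambda^2x,\\ \lambda x+t/\lambda,&t<\lambda^2x,\end{cases}
\]
and $h(x,t)=\max\{g_\lambda(x,t),g_\rho(t,x)\}$. Splitting a chain where it leaves the axes, we get, almost surely and up to errors $o(x+t)$,
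\begin{equation}\label{shape}
H^{\calX}(x,t)\approx g_\lambda(x,t),\qquad H^{\calT}(x,t)\approx g_\rho(t,x),\qquad H(x,t)\approx h(x,t)\,.
\end{equation}

\subsection{The stationary process run backwards}
The Burke theorem \cite[Theorem 3.1]{cg} says the following. Take Poisson sources with $\lambda=u$ and $\rho=1/u$, and a box $[0,X]\times[0,T]$. Then the $\beta$-points in the box, the jumps of $H(\cdot,T)$ on $(0,X]$, and the jumps of $H(X,\cdot)$ on $(0,T]$ are independent Poisson processes of intensities $1$, $u$ and $1/u$.

We use it to construct a process $B$ that plays the role of the Busemann function of \cite{cap1,cap2}.

\begin{lemma}\label{LB}
Let $u>0$. On an extension of the probability space there is a function $B$ on the quadrant, with $B(0)=0$ and the following properties.
\begin{enumerate}
\item[(i)] For each integer $k\geq1$ there are Poisson processes of intensities $u$ and $1/u$ on the top and right sides of $[0,k]^2$, independent of each other and of $\calP\cap[0,k]^2$, as follows. Call the points of these three processes \emph{marked}. For $Q\in[0,k)^2$, up to an additive constant, $B(Q)$ is the largest size of a chain of marked points $\gg Q$.
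\item[(ii)] Along a down-right polygonal path $\Gamma$, the upward and downward jumps of $B$ are independent Poisson processes of intensities $|dt|/u$ and $u\,dx$. They are independent of the restriction of $\calP$ to the set of points that are not $\gg$ any point of $\Gamma$.
\item[(iii)] Almost surely, $B(x,t)=-ux-t/u+o(x+t)$.
\item[(iv)] $B(Q)\geq B(Q')+L(Q,Q')$ for $Q\leq Q'$. For each $Q$ there is $P\in\calP$ with $P\gg Q$ and $B(P)=B(Q)-1$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{LB}}
For fixed $k$, define $B$ on $[0,k)^2$ by (i). After a half-turn of the square, this is the model in the Burke theorem. Applying that theorem to one rectangle after another gives (ii) for staircase paths. Since a staircase can be drawn through any finite set of points of $\Gamma$, (ii) holds in general; the last assertion of (ii) is clear from the definition.

For $j<k$, the restriction of $B$ to $[0,j)^2$ is obtained by rule (i) from its jumps on the top and right sides of $[0,j]^2$. By (ii), the laws for different $k$ are therefore consistent, and Kolmogorov's theorem gives $B$ on the quadrant. Property (iii) follows from (ii), Poisson tail bounds at integer points, and monotonicity.

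The inequality in (iv) follows by concatenating chains. Given $Q$, use (iii) to choose $k$ such that $B<B(Q)$ outside $[0,k-1)^2$. Let $P$ be the first point of a longest chain of marked points $\gg Q$. Then $B=B(Q)$ on $[Q,P)$, so $P\in\calP$, and $B(P)=B(Q)-1$.
\end{proofof}

\subsection{Barriers for $\beta$-paths}
Let $\lambda\rho<1$ and $u\in(\lambda,1/\rho)$. Put
\[
f=H+B,\qquad M_1=\max_{t\geq0}f(0,t),\qquad M_2=\max_{x\geq0}f(x,0)\,.
\]
By Lemma \ref{LB}(ii), the pair $(M_1,M_2)$ has the law given by \eqref{M}. Let $M=\max(M_1,M_2)\geq0$ and
\[
G=\{Q:f(Q)=M\}\,.
\]

\begin{lemma}\label{LG}
Almost surely $f\leq M$ everywhere, and the following hold.
\begin{enumerate}
\item[(a)] If $Q\in G$, $Q'\leq Q$ and $H(Q')=H(Q)$, then $Q'\in G$. If $P\in G\cap\calP$, then for small $\epsilon>0$ the point $P-(\epsilon,\epsilon)$ lies in $G$ and has height $H(P)-1$.
\item[(b)] If $Q\in G$, there is $P\in G\cap\calP$ with $P\gg Q$ and $H(P)=H(Q)+1$, such that $H$ and $B$ are constant on $[Q,P)$.
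\item[(c)] The slope of $Q$ tends to $u^2$ as $Q\to\infty$ in $G$.
\item[(d)] For every $\beta$-path and $n\geq1$, if $G\cap\calP$ contains a left point of level $n+1$, then $G$ contains a left point of level $n$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{LG}}
Let $E$ be the last point on the axes of a longest chain dominated by $Q$, or the origin if there is none. Then $H(Q)\leq H(E)+L(E,Q)$, so $f(Q)\leq f(E)\leq M$ by Lemma \ref{LB}(iv).

The first claim of (a) holds because $B$ is nonincreasing. In passing from $P$ to $P-(\epsilon,\epsilon)$, $H$ drops by one and $B$ rises by at least one, which gives the second claim.

For (b), take $P$ from Lemma \ref{LB}(iv). On $[Q,P)$ we have $B=B(Q)$ and $H\geq H(Q)$, while $H(P)\geq H(Q)+1$. Since $f\leq M$, both inequalities are equalities.

For $(x,t)\neq0$, the continuous homogeneous function $h(x,t)-ux-t/u$ is negative unless $t=u^2x$. So (c) follows from \eqref{shape} and Lemma \ref{LB}(iii). Finally, (d) follows from (a) and Lemma \ref{Lleft}.
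\end{proofof}

\begin{proofof}{Theorem \ref{Tconv}}
By Lemma \ref{Lleft}, $R_n$ dominates a chain of $n$ left points and a chain of $n$ right points. Hence $H^{\calT}(R_n)=H^{\calX}(R_n)=n$, and $|R_n|\to\infty$ uniformly over $\beta$-paths. By \eqref{shape}, every limit point $(x,t)$ of $R_n/|R_n|$, even along a varying sequence of $\beta$-paths, solves $g_\lambda(x,t)=g_\rho(t,x)$. If $\lambda\rho\geq1$, this forces $t/x=\lambda/\rho$ and we are done. If $\lambda\rho<1$, it forces $t/x\in[\lambda^2,\rho^{-2}]$.

In the latter case fix $\lambda^2<a<u^2<b<\rho^{-2}$. By Lemma \ref{LG}(b) and (c), there is a random $n_0$ such that, for $n\geq n_0$, the set $G\cap\Pi_n$ is nonempty and all its points have slope in $(a,b)$. In particular they belong to $\calP$. Suppose that $R_j$ has slope at least $b$ for some $j\geq n_0$. Then $G$ has no left point of level $j$, and by (d) it has none of any level $n\geq j$. So it has a right point of level $n$, and $R_n$ has slope greater than $a$. Together with the mirror argument, this shows that no $\beta$-path crosses the interval of slopes $[a,b]$ after level $n_0$. Using finitely many such intervals, with a fine angular mesh, we see that $R_n/|R_n|$ is uniformly Cauchy.

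It remains to exclude the slope $0$ when $\lambda=0$; the slope $\infty$ is symmetric. Fix $\epsilon>0$ and $u\in(0,1/\rho)$, and suppose that a $\beta$-path with $t(R_1)\geq\epsilon$ has limiting slope $0$. Then $G$ contains left points of all large levels. By (d), it contains a sink or a left point of level $1$. Since $M\geq0$, either $f\geq0$ at some sink or $B(0,\epsilon)\geq-1$. Now $\sup_t\calT(t)/t<\infty$, and $-B(0,\cdot)$ is a Poisson process of rate $1/u$. Hence both events have probability tending to zero as $u\to0$. As $\epsilon$ is arbitrary, the proof is complete.
\end{proofof}

\section{The interface in the rarefaction fan}\label{Sint}

In this section $(R_n)$ is the interface \eqref{rule} and $\zeta_n=\zeta(R_n)$. Until Section \ref{Slaw} we fix $u\in(\lambda,1/\rho)$.

\subsection{Types and neutral points}
Say that a point $Q$ of the quadrant has \emph{type} $1$, is \emph{neutral}, or has \emph{type} $2$ according as $\zeta(Q)$ is less than, equal to, or greater than $\zeta_{H(Q)}$. This is the type of the top layer at $Q$. By \eqref{rule}, a point $P\in\Pi_n$ is never neutral, and
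\begin{equation}\label{types}
P\text{ has type }1\iff P\text{ is left}\iff\zeta(P)<\zeta_{n-1}\,.
\end{equation}
The neutral points of height $n$ form a segment of slope one. It starts at $R_n$ and ends where $H$ first exceeds $n$. Let $S_n$ be its closure.

For $r>0$, let $\Gamma_r$ be the path that descends the $t$-axis to $(0,r)$, follows the line $x+t=r$ to $(r,0)$, and continues along the $x$-axis. Let $G^j$ be the set of points of $G$ of type $j$.

\begin{lemma}\label{Ltype}
Almost surely, the following hold for all $r>0$.
\begin{enumerate}
\item[(a)] If $Q\in\Gamma_r$ is neutral, the points of $\Gamma_r$ before $Q$ have type $1$ and those after $Q$ have type $2$.
\item[(b)] $G$ meets $\Gamma_r$. If $G^1$ has a point with $x+t\geq r$, then $G^1$ meets $\Gamma_r$.
\item[(c)] $G^1\neq\emptyset$ if and only if $M_1\geq M_2$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{Ltype}}
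(a) Let $Q'$ precede $Q$, so that $x(Q')<x(Q)$ and $t(Q')>t(Q)$. Put $n=H(Q)$ and $j=H(Q')$. The case $j=n$ is clear.

If $j<n$, then $t(Q')>t(R_n)\geq t(A_{j+1})$. Since $Q'$ does not dominate $A_{j+1}$, we get $x(Q')<x(A_{j+1})$. Thus $\zeta(Q')<\zeta(A_{j+1})<\zeta_j$.

If $j>n$, note that $x(Q)<x(A'_{n+1})$, because $\zeta(Q)<\zeta(A'_{n+1})$ and $Q$ does not dominate $A'_{n+1}$. Hence $x(Q')<x(R_j)$. By Lemma \ref{Lleft}, $t(Q')\geq t(R_j)$, and again $\zeta(Q')<\zeta_j$.

(b) and (c). By Lemma \ref{LG}(b), $G$ contains an unbounded continuous path starting on an axis, and this path meets $\Gamma_r$.

Let $Q\in G^1$ have height $n\geq1$. Then $x(Q)<x(R_n)$ or $t(Q)>t(R_n)$, so $Q$ dominates a left point $P$ of level $n$. By Lemma \ref{LG}(a), the segment from $Q$ to $P$ lies in $G^1$. If $P\in\calP$, then by \eqref{types} so does a short segment from $P$ to $P-(\epsilon,\epsilon)$. Iterating, we reach either a sink or a point of height zero. In the second case $0\in G$, and we continue to the origin along a segment in $G^1\cup\{0\}$. In both cases $M_1=M$, and the path we built meets $\Gamma_r$ for $0<r\leq x(Q)+t(Q)$.

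Conversely, if $M_1=M$ then by right-continuity $(0,t)\in G$ for some $t>0$, and such a point has type $1$.
\end{proofof}

\subsection{The point where a tie is broken}
When $M_1=M_2$, both types are present in $G$. We now find the point at which one of them leaves $G$ for good. Put
\[
\Omega_j=\{G^j\text{ is nonempty and bounded}\}\,.
\]

Take a large square $[0,k]^2$ as in Lemma \ref{LB}(i). Its sides, and the horizontal and vertical lines through the marked points, sources and sinks, form a grid. Both $H$ and $B$ are constant on the cells $[x,x')\times[t,t')$ of this grid. The \emph{arms} of a marked point are the closed segments joining it horizontally to the $t$-axis and vertically to the $x$-axis; we discard those lying in the sides of the square. The function $B$ changes only across arms, and by at most one. The function $H$ changes across a grid line only above, or to the right of, a point of $\Pi$ on that line. Almost surely,
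\begin{equation}\label{generic}
\parbox{0.84\textwidth}{if $S_n$ meets an arm at $Q$ and $r=x(Q)+t(Q)\leq k$, then the line $x+t=r$ contains no vertex of the grid, $H=n$ near $Q$, and $Q$ is not an end of $S_n$.}
\end{equation}
Indeed, suppose that the arm is the horizontal arm of $P$. Then $P\neq A_n$, since $S_n$ lies strictly to the right of $A_n$. So $t(P)$ is not one of the coordinates that make up $\zeta_n$. Since $r=2t(P)+\zeta_n$, a vertex on the line would give a linear relation among the grid coordinates in which $t(P)$ has coefficient $1$ or $2$. There are finitely many such relations, and each has probability zero. In particular, $Q$ lies strictly to the left of $P$ and on no other grid line, so $H$ is constant near $Q$. This excludes the ends of $S_n$, and \eqref{generic} follows.

A \emph{horizontal crossing} is a neutral point at which $B$ jumps across a horizontal arm. A \emph{vertical crossing} is defined likewise. For a crossing $Q\in\Gamma_r$, let $f(Q-)$ and $f(Q+)$ be the one-sided limits of $f$ along $\Gamma_r$. Call $Q$ \emph{critical} if
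\[
f\leq f(Q-)\text{ on $\Gamma_r$ before }Q,\qquad f\leq f(Q+)\text{ on $\Gamma_r$ after }Q\,.
\]
This condition involves only the increments of $f$ on either side of $Q$, and not the jump at $Q$.

\begin{lemma}\label{Lcrit}
Almost surely, the number of critical horizontal crossings is $\one_{\Omega_1}$, and the number of critical vertical crossings is $\one_{\Omega_2}$.
\end{lemma}

\begin{proofof}{Lemma \ref{Lcrit}}
By symmetry it is enough to prove the first claim. Let $Q\in\Gamma_r$ be a critical horizontal crossing. Then $f(Q+)=f(Q-)+1$. Since $G$ meets $\Gamma_r$, we have $f(Q+)=M$, and no point of $\Gamma_r$ before $Q$ is in $G$. By Lemma \ref{Ltype}(a) and (b), $G^1\subset\{x+t<r\}$. The cell just below $Q$ lies in $G$ and contains points of type $1$ arbitrarily close to $Q$. So $\Omega_1$ holds and
\begin{equation}\label{last}
r=\sup\{x+t:(x,t)\in G^1\}\,.
\end{equation}
Since $\Gamma_r$ has at most one neutral point, $Q$ is unique.

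Conversely, assume $\Omega_1$, define $r$ by \eqref{last}, and take $k$ large. A point of $G^1$ stays in $G^1$ when moved by a small vector $(\epsilon,\epsilon)$. Hence $G^1\subset\{x+t<r\}$. Choose a cell $C$ such that the supremum in \eqref{last} is approached in $C\cap G^1$. Take $Q_0\in C\cap G^1$, put $n=H(Q_0)$, and let $P\gg Q_0$ be given by Lemma \ref{LG}(b).

As $P$ is a vertex of the grid, it is $\gg$ every point of $C$. Thus $x(P)+t(P)\geq r$, so $P\notin G^1$, and \eqref{types} gives $\zeta(P)>\zeta_n>\zeta(Q_0)$. The point $Q=(t(P)+\zeta_n,t(P))$ is therefore interior to the top side of $[Q_0,P)$. It lies on the horizontal arm of $P$ and on $S_n$, so it is neutral by \eqref{generic}. It is a limit of points of $G^1$, and it dominates every point of $C\cap G^1$. Hence $x(Q)+t(Q)=r$.

The cell below $Q$ is in $G$. The cell above $Q$ is not, since it has points of type $1$ with $x+t>r$. So $Q$ is a horizontal crossing with $f(Q+)=M$ and $f(Q-)=M-1$. The points of $\Gamma_r$ before $Q$ have type $1$ and $x+t\geq r$, so $f\leq M-1$ there. Thus $Q$ is critical.
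\end{proofof}

\begin{proposition}\label{Pbal}
$u\,\bP(\Omega_1)=u^{-1}\,\bP(\Omega_2)$.
\end{proposition}

\begin{proofof}{Proposition \ref{Pbal}}
Fix $r,\delta>0$. Let $\calA_{r,\delta}$ be the event that $\Gamma_r$ has a neutral point $Q\gg(\delta,\delta)$ and that, with $Q^\pm=Q\pm(\delta,-\delta)$,
\[
f\leq f(Q^-)\text{ on $\Gamma_r$ before }Q^-,\qquad f\leq f(Q^+)\text{ on $\Gamma_r$ after }Q^+\,.
\]
On this event, let $U_{r,\delta}$ and $V_{r,\delta}$ count the upward and downward jumps of $B$ along $\Gamma_r$ between $Q^-$ and $Q^+$. Off this event, set both to zero.

Condition on $\calP\cap\{x+t\leq r\}$. This determines $H$ on $\Gamma_r$. By \eqref{rule} it also determines the points $R_n$ in $\{x+t\leq r\}$, and hence the neutral point of $\Gamma_r$, if there is one. The event $\calA_{r,\delta}$ then depends only on the jumps of $B$ outside the window from $Q^-$ to $Q^+$. By Lemma \ref{LB}(ii), the numbers of upward and downward jumps inside the window are independent of these and have means $2\delta/u$ and $2\delta u$. Therefore
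\begin{equation}\label{window}
u\,\bE U_{r,\delta}=2\delta\,\bP(\calA_{r,\delta})=u^{-1}\,\bE V_{r,\delta}\,.
\end{equation}

Fix $k$, and split $\int_0^kU_{r,\delta}\,dr$ according to the segment $S_n$ containing the neutral point and the horizontal arm carrying the jump. Along $S_n$ we have $r=2t+\zeta_n$, so each such pair contributes at most $4\delta$. If the segment and the arm do not meet in $\{x+t\leq k\}$, the pair contributes nothing for small $\delta$.

Suppose that they meet at $Q_0\in\Gamma_{r_0}$ with $r_0\leq k$. By \eqref{generic} we have $r_0<k$, and for small $\delta$ and $|r-r_0|<2\delta$ the path $\Gamma_r$ visits the same cells as $\Gamma_{r_0}$, in the same order. Its neutral point lies on $S_n$, and its window meets exactly the two cells adjacent to $Q_0$. So the pair contributes $4\delta$ if $Q_0$ is a critical horizontal crossing, and $0$ otherwise.

The number of pairs is at most $1+|\Pi\cap[0,k]^2|$ times the number of marked points, which is integrable. By dominated convergence, as $\delta\to0$, the quantity $(4\delta)^{-1}\int_0^k\bE U_{r,\delta}\,dr$ tends to the expected number of critical horizontal crossings in $\{x+t<k\}$. The same holds for $V_{r,\delta}$ and vertical crossings. Now use \eqref{window}, let $k\to\infty$, and apply Lemma \ref{Lcrit}.
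\end{proofof}

\subsection{The law of the asymptotic speed}\label{Slaw}

\begin{proofof}{Theorem \ref{Tgen}}
By Theorem \ref{Tconv} the interface has a limiting slope $m\in(0,\infty)$. Since $H(R_n)=n$, \eqref{shape} shows that $|R_n|/n$ has a finite positive limit. Hence $\sigma_{n+1}/\sigma_n\to1$, and $\varphi(s)/s$ converges to $W=(1-m)/(1+m)$. This proves everything except \eqref{main}.

Let $u\in(\lambda,1/\rho)$ satisfy $\bP(m=u^2)=0$, which excludes only countably many values. Note that $W<w$ means $m>u^2$. In that case, by Lemma \ref{LG}(c), $G$ has no left points of large level. Each point of $G^1$ of height $n\geq1$ dominates a left point of level $n$ in $G$, so $G^1$ is bounded. Since $G\cap\calP$ is unbounded and has no neutral points, $G^2$ is unbounded. If $m<u^2$, the roles are reversed. With Lemma \ref{Ltype}(c) we obtain, up to null sets, the disjoint unions
\[
\{W\leq w\}=\{M_2>M_1\}\cup\Omega_1,\qquad \{M_1=M_2\}=\Omega_1\cup\Omega_2\,.
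\]
Proposition \ref{Pbal} gives $\bP(\Omega_1)=\bP(M_1=M_2)/(1+u^2)$. Since $1/(1+u^2)=(1+w)/2$, this is \eqref{main}.

For any fixed $u_0\in(\lambda,1/\rho)$, the variables \eqref{M} are almost surely constant for $u$ near $u_0$. Indeed, only finitely many sources and sinks matter for such $u$, and $N_1,N_2$ do not jump at the corresponding times. So the right side of \eqref{main} is continuous in $w$, and \eqref{main} holds on all of $(w_-,w_+)$. Finally, we average over the sources.
\end{proofof}

\begin{proofof}{Theorem \ref{Tlaw}}
Now $M_1$ and $M_2$ are the maxima of independent simple random walks with negative drift, so $\bP(M_1\geq j)=(\rho u)^j$ and $\bP(M_2\geq j)=(\lambda/u)^j$. Hence
\[
\bP(M_2>M_1)=\frac{(\lambda/u)(1-\rho u)}{1-\lambda\rho},\qquad
\bP(M_2=M_1)=\frac{(1-\lambda/u)(1-\rho u)}{1-\lambda\rho}\,,
\]
and \eqref{main} becomes
\[
\bP(W\leq w)=\frac{(1+\lambda u)(1-\rho u)}{(1-\lambda\rho)(1+u^2)}\,.
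\]
Substituting $u=\sqrt{(1-w)/(1+w)}$ gives the stated formula. It tends to $0$ at $w_-$ and to $1$ at $w_+$, so there are no atoms at the ends.
\end{proofof}

To verify Remark \ref{Rtwo}, put $c=\sqrt2\,d$. The sources and the sinks are independent, and both counting functions are distributed as $x\mapsto L(0,(x,c))$. Apply Lemma \ref{LG} to the model with no sources or sinks. There $M=0$ and $0\in G$, so $G$ meets the line $t=c$. This gives
\[
\max_{x\geq0}\big\{L(0,(x,c))+B(x,c)-B(0,c)\big\}=-B(0,c)\,.
\]
By Lemma \ref{LB}(ii), the left side has the law of $M_2$ and the right side is Poisson with mean $c/u$. The case of $M_1$ is symmetric.

\section{The set of asymptotic directions}\label{Sset}

From now on the sources are Poisson with $\lambda\rho<1$, and we no longer condition on them.

\subsection{Chains of $\beta$-points}
Let $K(Q)$ be the largest size of a chain of $\beta$-points dominated by $Q$. Levels increase strictly along such a chain, so $K\leq H$. If $H(Q)=n$, then $K(Q)=n$ exactly when $R_n\leq Q$ for some $\beta$-path. Since $H=n$ on $[R_n,R_{n+1})$,
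\begin{equation}\label{contact}
K=H\ \text{ on the polygonal line through the points of any $\beta$-path.}
\end{equation}
We shall recover $\calV$ from the zeros of $H-K$. Zeros of a related gap function detect disjoint geodesics in the directed landscape \cite{dp}. Put
\[
\calZ_X=\{m>0:K(X,mX)=H(X,mX)\}\,.
\]

\begin{lemma}\label{LZ}
Almost surely, the following hold for all compact $F\subset(0,\infty)$. If $\calV$ meets the interior of $F$, then $\calZ_X$ meets $F$ for all large $X$. If $\calZ_X$ meets $F$ for arbitrarily large $X$, then the closure of $\calV$ meets $F$.
\end{lemma}

\begin{proofof}{Lemma \ref{LZ}}
The first claim follows from \eqref{contact}. For the second, let $X_j\to\infty$ and $m_j\in\calZ_{X_j}$, with $m_j\to m\in F$. The point $(X_j,m_jX_j)$ dominates a point $Q_j$ of some $\beta$-path, of the same height. By \eqref{shape}, any limit point of $Q_j/X_j$ is dominated by $(1,m)$ and has the same value of $h$. Since $h$ is strictly increasing in each variable at $(1,m)$, we get $Q_j/X_j\to(1,m)$. By the uniformity in Theorem \ref{Tconv}, the limiting slopes of these $\beta$-paths tend to $m$.
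\end{proofof}

\subsection{Moving one step}
As in Baik and Rains \cite{br}, we add a geometric weight at the origin. Let $\kappa$ be independent of $\Pi$, with $\bP(\kappa=j)=(1-\lambda\rho)(\lambda\rho)^j$ for $j\geq0$; here $0^0=1$.

Fix a box $[0,X]\times[0,T]$, and let $\calR_0$ be the set of $\beta$-points in it. Let $\calN$ and $\calE$ be the sets of jumps of $H$ along its top and right sides, also viewed as counting measures. Put $\ell=\kappa+H(X,T)$ and
\begin{equation}\label{Delta}
\Delta(t)=\kappa+H(X,t)-K(X,t)=\ell-\calE(t,T]-K(X,t),\qquad 0\leq t\leq T\,.
\end{equation}
The first part of the next lemma is a form of the non-intersecting line description of multi-layer PNG \cite{ps}. We derive it from the Burke theorem.

\begin{lemma}\label{Lmove}
Given $\calR_0$, $\calN$, $\ell$ and $|\calE|$, the points of $\calE$ are distributed as independent uniform points of $(0,T)$, conditioned on $\Delta\geq0$ on $[0,T]$.

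Consequently, let $I,J\subset(0,T)$ be intervals with $\sup I<\inf J$. Let $C$ be an event determined by $\calR_0$ and by $\Delta$ outside the convex hull of $I\cup J$. Then
\begin{equation}\label{move}
\bE\Big[\one_C\sum_{y\in\calE\cap I}\int_J\one\{\Delta\geq1\text{ on }[y,y')\}\,dy'\Big]=|I|\;\bE\big[\one_C\,\calE(J)\big]\,.
\end{equation}
\end{lemma}

\begin{proofof}{Lemma \ref{Lmove}}
We have $K\leq H$, and by \eqref{contact} equality holds somewhere on the top or right side of the box. Hence $H(X,T)$ equals
\[
\Lambda=\max\Big\{\max_{t\leq T}\big(K(X,t)+\calE(t,T]\big),\ \max_{x\leq X}\big(K(x,T)+\calN(x,X]\big)\Big\}\,,
\]
which is a function of $(\calR_0,\calN,\calE)$. Also,
\[
H(X,T)=\calX(X)+|\calE|=\calT(T)+|\calN|\,.
\]
The law of $\Pi$ in the box has density proportional to $\lambda^{\calX(X)}\rho^{\calT(T)}$ with respect to its law for $\lambda=\rho=1$. Under the latter law, $\calR_0$, $\calN$ and $\calE$ are independent Poisson processes of intensity one, by the Burke theorem. With respect to the law of these three processes times counting measure, $(\calR_0,\calN,\calE,\ell)$ therefore has density proportional to
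\[
\lambda^{\ell-|\calE|}\,\rho^{\ell-|\calN|}\,\one\{\ell\geq\Lambda\}\,.
\]
This depends on the positions of the points of $\calE$ only through the constraint $\Delta\geq0$, which proves the first assertion.

Condition as in that assertion, with $|\calE|=j\geq1$, and call $(y_1,\dots,y_j)$ admissible if it gives $\Delta\geq0$. By \eqref{Delta}, moving a point from $y\in I$ to $y'\in J$ lowers $\Delta$ by one on $[y,y')$ and leaves it unchanged elsewhere. In particular it does not affect $C$. Moreover, $(y',y_2,\dots,y_j)$ is admissible if and only if $(y,y_2,\dots,y_j)$ is admissible and has $\Delta\geq1$ on $[y,y')$. So both sides of \eqref{move} are conditionally equal to
\[
j\int_Idy\int_Jdy'\int_{(0,T)^{j-1}}\one_C\,\one\{(y',y_2,\dots,y_j)\text{ is admissible}\}\,dy_2\cdots dy_j
\]
divided by the volume of the admissible set.
\end{proofof}

\subsection{The Poisson limit}
Let $\nu$ be the measure $dm/(2m)$ on $(\lambda^2,\rho^{-2})$, viewed as a measure on $(0,\infty)$.

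\begin{proposition}\label{Pvoid}
Let $F\subset(0,\infty)$ be a finite union of disjoint compact intervals of positive length. Let $C_0$ be an event determined by the $\beta$-points in a bounded region. Then
\[
\lim_{X\to\infty}\bP\big(C_0\cap\{\kappa\geq1\text{ or }\calZ_X\cap F=\emptyset\}\big)=\bP(C_0)\,e^{-\nu(F)}\,.
\]
\end{proposition}

\begin{proofof}{Proposition \ref{Pvoid}}
Take $T=cX$ with $c>\max F$. The event in braces is $\{\Delta\geq1\text{ on }XF\}$. The macroscopic density of $\calE$ is the continuous positive function
\[
q(m)=\partial_th(1,m)=\min\big\{1/\lambda,\max\{\rho,m^{-1/2}\}\big\}\,,
\]
and $q(b)/q(a)=e^{-\nu[a,b]}$ for $a<b$. By \eqref{shape}, for $0<a<b<c$,
\begin{equation}\label{lln}
X^{-1}\calE[aX,bX]\longrightarrow\int_a^bq(m)\,dm
\end{equation}
almost surely. The convergence also holds in $L^1$. Indeed, $|\calE|\leq\calX(X)+\calT(T)+L(0,(X,T))$ and $\bP(L(0,(X,T))\geq j)\leq(XT)^j/(j!)^2$, so $|\calE|/X$ is bounded in $L^2$ for $X\geq1$.

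We argue by induction on the number of intervals, the case $F=\emptyset$ being trivial. Let $[a,b]$ be one of them, and put
\[
D=\{\Delta\geq1\text{ on }[aX,bX]\},\qquad C=C_0\cap\{\Delta\geq1\text{ on }X(F\setminus[a,b])\}\,.
\]
By the induction hypothesis, $\bP(C)$ tends to $p=\bP(C_0)e^{-\nu(F\setminus[a,b])}$.

For small $\epsilon>0$ and large $X$, apply \eqref{move} with $I=X[a-\epsilon,a]$ and $J=X[b,b+\epsilon]$. The indicator under the integral is at most $\one_D$, and $|I|=|J|$. So $\bE[\one_{C\cap D}\,\calE(I)]\geq\bE[\one_C\,\calE(J)]$. Using \eqref{lln} and then letting $\epsilon\to0$, we get
\[
q(a)\liminf_{X\to\infty}\bP(C\cap D)\geq q(b)\,p\,.
\]
With $I=X[a,a+\epsilon]$ and $J=X[b-\epsilon,b]$, the indicator is at least $\one_D$, and we get the reverse inequality for the upper limit. Hence $\bP(C\cap D)\to p\,e^{-\nu[a,b]}$.
\end{proofof}

\begin{proofof}{Theorem \ref{Tpois}}
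Let $\calV'$ be the closure of $\calV$ in $(0,\infty)$ if $\kappa=0$, and the empty set otherwise. Lemma \ref{LZ}, Proposition \ref{Pvoid} and Fatou's lemma give
\[
\bP(C_0,\ \calV'\cap F=\emptyset)\leq\bP(C_0)\,e^{-\nu(F)}\leq\bP(C_0,\ \calV'\cap\operatorname{int}F=\emptyset)\,.
\]
Applying the second inequality to slight enlargements of $F$ shows that the first is an equality.

Every compact subset of $(0,\infty)$ is a decreasing intersection of such sets $F$, and the probabilities of avoiding compact sets determine the law of a random closed set \cite[Chapter 1]{mo}. So $\calV'$ is a Poisson process of intensity $\nu$, independent of $\calR$. In particular it is discrete, and $\calV'=\calV$ when $\kappa=0$. Since $\calV$ is never empty, $\{\calV'\neq\emptyset\}=\{\kappa=0\}$. This event is independent of $(\calV,\calR)$, and conditioning on it proves the theorem.
\end{proofof}

\begin{remark}
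Let $\lambda=\rho=0$. By Viennot's construction \cite{v}, $H(X,t)$ and $K(X,t)$ are the lengths of the first two rows of the Robinson--Schensted shape of $\calP\cap([0,X]\times[0,t])$. As $t$ increases, this shape follows the Plancherel growth process, and it has $(m+o(1))X^2$ boxes at $t=mX$. By Proposition \ref{Pvoid}, the probability that the first two rows of that process have different lengths at all steps $n\in[aN,bN]$ therefore tends to $\sqrt{a/b}$ as $N\to\infty$, for $0<a<b$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{br} Baik, J. and Rains, E. M. (2000). Limiting distributions for a polynuclear growth model with external sources. {\sl J. Stat. Phys.} {\bf 100} 523--541.

\bibitem{cd} Cator, E. and Dobrynin, S. (2006). Behavior of a second class particle in Hammersley's process. {\sl Electron. J. Probab.} {\bf 11} 670--685.

\bibitem{cg} Cator, E. and Groeneboom, P. (2005). Hammersley's process with sources and sinks. {\sl Ann. Probab.} {\bf 33} 879--903.

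\bibitem{cap1} Cator, E. and Pimentel, L. P. R. (2012). Busemann functions and equilibrium measures in last passage percolation models. {\sl Probab. Theory Related Fields} {\bf 154} 89--125.

\bibitem{cap2} Cator, E. and Pimentel, L. P. R. (2013). Busemann functions and the speed of a second class particle in the rarefaction fan. {\sl Ann. Probab.} {\bf 41} 2401--2425.

\bibitem{cp} Coletti, C. and Pimentel, L. P. R. (2007). On the collision between two PNG droplets. {\sl J. Stat. Phys.} {\bf 126} 1145--1164. Numbering refers to arXiv:math/0603382.

\bibitem{dp} Dauvergne, D. and Pankratz, O. S. (2026). Geodesic networks and the disjointness gap in the directed landscape. arXiv:2602.09859.

\bibitem{fk} Ferrari, P. A. and Kipnis, C. (1995). Second class particles in the rarefaction fan. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 31} 143--154.

\bibitem{fmp} Ferrari, P. A., Martin, J. B. and Pimentel, L. P. R. (2009). A phase transition for competition interfaces. {\sl Ann. Appl. Probab.} {\bf 19} 281--317.

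\bibitem{fp} Ferrari, P. A. and Pimentel, L. P. R. (2005). Competition interfaces and second class particles. {\sl Ann. Probab.} {\bf 33} 1235--1254.

\bibitem{grs} Georgiou, N., Rassoul-Agha, F. and Sepp\"al\"ainen, T. (2017). Geodesics and the competition interface for the corner growth model. {\sl Probab. Theory Related Fields} {\bf 169} 223--255.

\bibitem{mo} Molchanov, I. (2005). {\sl Theory of Random Sets}. Springer.

\bibitem{ps} Pr\"ahofer, M. and Spohn, H. (2002). Scale invariance of the PNG droplet and the Airy process. {\sl J. Stat. Phys.} {\bf 108} 1071--1106.

\bibitem{rv} Rahman, M. and Vir\'ag, B. (2021). Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.

\bibitem{s} Sepp\"al\"ainen, T. (1998). Large deviations for increasing sequences on the plane. {\sl Probab. Theory Related Fields} {\bf 112} 221--244.

\bibitem{v} Viennot, G. (1977). Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted. {\sl Lecture Notes in Math.} {\bf 579}, Springer, 29--58.

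\end{thebibliography}
\end{document}
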